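\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}
\newcommand{\kk}{\Bbbk}
\newcommand{\cR}{\mathcal R}
\newcommand{\fS}{\mathfrak S}
\numberwithin{equation}{section}

\title[Fat points on permutation orbits]{Fat points on permutation orbits\protect\\
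and weight-power quotients of nil-Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the Hilbert function of the fat points of any uniform
multiplicity on any orbit of $\fS_n$ in affine $n$-space, over every field.
In characteristic zero we also determine the graded character. The answer
is a rational generating function whose numerator counts words by two
statistics. In multiplicity one it gives the character of the
Garsia--Procesi module, and for rectangular orbit types the numerator is a
modified Macdonald polynomial. The formula comes from a freeness theorem
for the symbolic Rees algebra of the universal orbit, which we prove with
a restriction criterion of Horrocks type. By apolarity we obtain the graded
character of the quotient by the $m$-th powers of all permutations of a
linear form with nonzero coefficient sum, or of a self-dual weight of
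type $A$. Its determinant component is the center of the corresponding
cyclotomic nil-Hecke algebra.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Li \cite{Li} identifies the center of a root-power quotient of a nil-Hecke
algebra with the determinant component of the quotient by an orbit power
ideal. By apolarity this is one component of a fat-point problem on a root
orbit. That component can be computed by dividing by the discriminant, a
device that is not available for a general isotypic component.

The question behind this calculation is the fat-point problem itself. How
many conditions does vanishing to order $m$ on a Weyl orbit impose in each
degree, and which representation do these conditions carry? For the
symmetric group and $m=1$, the answer is the cohomology of a Springer fiber
\cite{DP,GP}. We answer the question for the symmetric group for all
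orbits, multiplicities, degrees, and isotypic components.

\vskip5pt
\noindent\textbf{Orbits and words.}
Let $\kk$ be a field, $P=\kk[x_1,\ldots,x_n]$, and $\lambda\in\kk^n$.
Suppose that the distinct coordinates $\alpha_1,\ldots,\alpha_l$ of
$\lambda$ occur with multiplicities $\mu_1\geq\cdots\geq\mu_l>0$. Let
$\mathfrak m_\lambda\subseteq P$ be the ideal of the orbit $\fS_n\lambda$,
and put
\[
 R_{\lambda,m}=P/\gr(\mathfrak m_\lambda^m),
\]
where $\gr$ denotes the ideal of top-degree forms. Vanishing to order $m$
on the orbit imposes exactly $\sum_{j\leq e}\dim(R_{\lambda,m})_j$
independent conditions on polynomials of degree at most $e$. We write
$H_E(q)$ for the Hilbert series of a graded space $E$. In characteristic
zero, $\Frob_q(E)$ is the graded Frobenius characteristic of an
$\fS_n$-module, in variables $X=(X_1,X_2,\ldots)$.

Draw the left-justified diagram with $\mu_b$ boxes in row $b$. Number its
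boxes $1,\ldots,n$ down each column, taking the columns from left to right.
Let $b_i$ and $c_i$ be the row and column of box $i$. Let $j^-$ be the box
immediately to the left of $j$, with $j^-=0$ in the first column. For a
word $\sigma=\sigma_1\cdots\sigma_n$ in positive integers, put
\begin{align*}
 \Des_\mu(\sigma)&=\{j^-:\ j^->0,\ \sigma_{j^-}>\sigma_j\},\qquad
 \col_\mu(\sigma)=\sum_{i\in\Des_\mu(\sigma)}c_i,\\
 \maj_\mu(\sigma)&=\sum_{i\in\Des_\mu(\sigma)}i
   \;+\;\#\{(i,j):\ j^-<i<j,\ \sigma_i>\sigma_j\},\\
 F_\mu(X;q,t)&=\sum_\sigma q^{\maj_\mu(\sigma)}t^{\col_\mu(\sigma)}
   X_{\sigma_1}\cdots X_{\sigma_n}.
\end{align*}

\begin{theorem}[Fat points on a permutation orbit]\label{intro:fat}
Over every field, the following statements hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The ideal $\gr(\mathfrak m_\lambda^m)$ depends only on $\mu$ and $m$.
\item The Hilbert series in all multiplicities are given by
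\[
 \sum_{m\geq0}H_{R_{\lambda,m+1}}(q)\,t^m
 =\frac{\sum_{\sigma\in\fS_n}q^{\maj_\mu(\sigma)}t^{\col_\mu(\sigma)}}
       {(1-t)\prod_{i=1}^n(1-q^it^{c_i})}.
\]
\item If $\operatorname{char}\kk=0$, then
\[
 \sum_{m\geq0}\Frob_q(R_{\lambda,m+1})\,t^m
 =\frac{F_\mu(X;q,t)}{(1-t)\prod_{i=1}^n(1-q^it^{c_i})}.
\]
\item For $m\geq1$, polynomials of degree at most $e$ interpolate all jets
of order less than $m$ on the orbit if and only if
$e\geq\sum_b(b-1)\mu_b+l(m-1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
See Theorem~\ref{thm:specialization} and Corollary~\ref{cor:interpolation}.
\end{proof}

\subsection*{The universal orbit}
The theorem is the numerical form of a freeness statement. Replace the
values $\alpha_b$ by variables $a_b$, and put
$R=\kk[a_1,\ldots,a_l,x_1,\ldots,x_n]$. Let $\Pi_\mu$ be the set of maps
$\pi\colon\{1,\ldots,n\}\to\{1,\ldots,l\}$ with $|\pi^{-1}(b)|=\mu_b$.
Define
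\[
 \mathfrak p_\pi=(x_i-a_{\pi(i)}:1\leq i\leq n),\qquad
 \mathfrak a^{(m)}=\bigcap_{\pi\in\Pi_\mu}\mathfrak p_\pi^m,\qquad
 \cR_\mu=\bigoplus_{m\in\mathbb Z}\mathfrak a^{(m)}\hbar^{-m},
\]
where $\mathfrak a^{(m)}=R$ for $m\leq0$. Give $a_b$ and $x_i$ bidegree
$(1,0)$, and give $\hbar^{-1}$ bidegree $(0,1)$. The variables $q,t$ record
these two degrees.

\begin{theorem}[Freeness of the symbolic Rees algebra]\label{intro:free}
The invariant ring $B_\mu=\cR_\mu^{\fS_n}$ is a polynomial ring
$\kk[a,\hbar,u_1,\ldots,u_n]$, with $u_i$ of bidegree $(i,c_i)$.
The ring $\cR_\mu$ is Gorenstein and is free of rank $n!$ over $B_\mu$.
Every $R/\mathfrak a^{(m)}$ with $m\geq1$ is Cohen--Macaulay.
In characteristic zero, the fiber $\cR_\mu/(a,\hbar,u)$ has bigraded
Frobenius characteristic $F_\mu$.
\end{theorem}

\begin{proof}
Combine Proposition~\ref{prop:newton}, Theorem~\ref{thm:free},
Corollary~\ref{cor:gorenstein}, and Theorem~\ref{thm:character}.
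\end{proof}

For $l$ rows of equal length $c$, one has
$F_\mu=\widetilde H_{(l^c)}(X;q,q^lt)$ (Example~\ref{ex:macdonald}). Thus
modified Macdonald polynomials govern interpolation with multiplicities on
the middle slice of the Boolean cube, and on every orbit whose distinct
coordinates occur equally often.

\subsection*{Power ideals and nil-Hecke quotients}
Take $\kk=\mathbb C$ and put $x_\lambda=\sum_i\lambda_ix_i$. We consider
two settings.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\sum_i\lambda_i\neq0$, put $P_\lambda=P$ and
\[
 D(q,s)=(1-s)(1-qs)\prod_{i=2}^n(1-q^is^{i-c_i}).
\]
\item If $-\lambda\in\fS_n\lambda$ and $\sum_i\lambda_i^2\neq0$, put
$P_\lambda=P/(x_1+\cdots+x_n)$ and
\[
 D(q,s)=(1-s)(1-q^2s^2)\prod_{i=3}^n(1-q^is^{i-c_i}).
\]
\end{enumerate}
Setting (a) contains the ordinary cyclotomic relation $x_1^m=0$.
Setting (b) contains the roots and all other nonzero self-dual weights of
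type $A_{n-1}$. In both settings let
\[
 I_{\lambda,m}=(x_{w\lambda}^m:w\in\fS_n)\subseteq P_\lambda,\qquad
 S=P_\lambda^{\fS_n},\qquad NH=\End_S(P_\lambda).
\]

\begin{theorem}[Orbit power ideals]\label{intro:power}
In settings \textup{(a)} and \textup{(b)},
\begin{equation}\label{eq:power}
 \sum_{k\geq0}\Frob_q(P_\lambda/I_{\lambda,k+1})\,s^k
 =\frac{F_\mu(X;qs,s^{-1})}{D(q,s)}.
\end{equation}
The quotient $NH/\langle x_\lambda^m\rangle$ is a matrix algebra of size
$n!$ over its center $Z(\lambda,m)$. It is nonzero if and only if
$m\geq\nu_\lambda=1+\sum_{b<b'}\mu_b\mu_{b'}$, and
\begin{equation}\label{eq:center}
 \sum_{r\geq0}H_{Z(\lambda,\nu_\lambda+r)}(q)\,s^r=\frac1{D(q,s)}.
\end{equation}
\end{theorem}

The proof is in Section~\ref{sec:power}. For a root, \eqref{eq:center} is
the type-$A$ Hilbert series of \cite[Theorem 7.1]{Li}. That series is
therefore one Schur coefficient of \eqref{eq:power}, for one orbit.

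\vskip5pt
\noindent\textbf{Earlier work and scope.}
The case $m=1$ of Theorem~\ref{intro:fat} goes back to De Concini--Procesi
and Garsia--Procesi \cite{DP,GP}; see \cite{GHW} for its relation to
projective orbits and powers of linear forms. The reduced arrangement
defined by $\mathfrak a^{(1)}$ occurs in the equivariant cohomology of
Springer fibers \cite{GM}. Some special orbits are understood in all
multiplicities. For $\lambda=(1,0,\ldots,0)$, formula \eqref{eq:power} is
equivalent to the character form of the Carlitz identity, explained by
descent monomials \cite{ABR}. The root points of type $A$ form a star
configuration, a class studied in \cite{GHM}. Polynomials vanishing to high
order on symmetric subsets of the Boolean cube are studied, from the
viewpoint of covering problems, in \cite{SW,GKNV}. We know of no earlier
formula covering all orbits and multiplicities.

The statistic $\maj_\mu$ is a weighted inversion number in the sense of
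Kadell \cite{Kadell}; for rectangles see also \cite{Assaf}. The
polynomial $F_\mu$ has the form of the Haglund--Haiman--Loehr sum
\cite{HHL}, with a different alignment and different descent weights.
For rectangular $\mu$, Theorem~\ref{intro:free} is closely related to
Haiman's theorem on the isospectral Hilbert scheme \cite{Haiman}, through
the planar points $(x_i,\hbar^{-1}\prod_b(x_i-a_b))$. That relation suggested
the result, but the proof does not use it.

Three established ideas enter the proof. We filter by successive
hyperplanes, as in the Horace method \cite{Hirschowitz}. We lift freeness
from a hyperplane by the criterion of Horrocks \cite{Horrocks}, in the
reflexive form of Abe--Yoshinaga \cite{AY}; compare its use for arrangements
in \cite{Yoshinaga}. Finally, we count letters in cyclic intervals, a
familiar device for Mahonian statistics \cite{Clarke}. The new ingredient is
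a class of divisorial ideals of $\cR_\mu$ that is preserved by a cyclic
filtration, and for which the criterion requires only one explicit local
calculation, with $n=2$.

We do not treat other Weyl groups. Theorems~\ref{intro:fat} and
\ref{intro:free} place no restriction on the orbit.
Theorem~\ref{intro:power} omits the vectors of coordinate sum zero that lie
outside setting (b).

\vskip5pt
\noindent\textbf{Organization.}
Section~\ref{sec:rees} computes the invariants and defines the admissible
modules. Section~\ref{sec:local} studies these modules in low codimension,
and Section~\ref{sec:free} proves that they are free.
Section~\ref{sec:character} derives the character formula and specializes
it to a single orbit. Section~\ref{sec:power} treats power ideals and
nil-Hecke quotients.

\section{The symbolic Rees algebra and its invariants}\label{sec:rees}

For the induction we fix $l$ and allow $\mu$ to be any element of
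$\mathbb Z_{\geq0}^l$, with $n=|\mu|$. The box numbering and the definitions
of $\Pi_\mu$, $\cR_\mu$, $B_\mu$, and $F_\mu$ are unchanged. We drop the
subscript $\mu$ when it is clear.

For $\pi\in\Pi_\mu$, put $y_i=x_i-a_{\pi(i)}$, so that $R=\kk[a,y]$. Let
$v_\pi$ be the valuation of $L=\kk(a,x,\hbar)$ given on $R[\hbar^{\pm1}]$ by
the lowest total degree in $y_1,\ldots,y_n,\hbar$. Then
\[
 \cR=\{g\in R[\hbar^{\pm1}]:v_\pi(g)\geq0\text{ for all }\pi\in\Pi_\mu\}.
\]
Note that $v_\pi(x_i-a_b)$ equals $1$ if $\pi(i)=b$, and equals $0$
otherwise.

\subsection{Newton coordinates}
Put $Q(z)=\prod_i(z-x_i)$ and $G_i(z)=\prod_{j>i}(z-a_{b_j})$. Since $G_i$
is monic of degree $n-i$, there is a unique expansion
\begin{equation}\label{eq:newton}
 Q=G_0+f_1G_1+\cdots+f_nG_n .
\end{equation}
The element $f_i\in R$ is homogeneous of degree $i$. The passage from the
coefficients of $Q$ to the $f_i$ is unitriangular over $\kk[a]$, so
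$R^{\fS_n}=\kk[a,f_1,\ldots,f_n]$. Put $u_i=\hbar^{-c_i}f_i$.

\begin{proposition}[The invariant ring]\label{prop:newton}
For every $\pi\in\Pi_\mu$ one has $v_\pi(f_i)=c_i$, and the initial forms of
$f_1,\ldots,f_n$ are algebraically independent over $\kk(a)$. Consequently
$B=\kk[a,\hbar,u_1,\ldots,u_n]$, and $v_\pi$ restricts to the $\hbar$-adic
valuation of $B$.
\end{proposition}

\begin{proof}
By \eqref{eq:newton}, $f_i$ is the coefficient of $z^{-1}$ in the expansion
of $Q/G_{i-1}$ at infinity. It is thus the sum of the finite residues of
this function. Put
\[
 \epsilon_{b,k}=(-1)^ke_k(y_j:\pi(j)=b),\qquad
 n_b=\#\{j<i:b_j=b\},
\]
where $e_k$ is the elementary symmetric polynomial. Then
\[
 \frac{Q}{G_{i-1}}=\prod_{b=1}^l\ \sum_{k_b=0}^{\mu_b}
       \epsilon_{b,k_b}(z-a_b)^{n_b-k_b}.
\]
A term of the expanded product has a pole only if $k_b>n_b$ for some $b$.
In that case row $b$ has a box in column $n_b+1$, and the number of this box
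is at least $i$. Hence $k_b\geq n_b+1\geq c_i$. The term has degree exactly
$c_i$ in $y$ only if both inequalities are equalities and all other
$k_{b'}$ vanish. Therefore
\[
 f_i\equiv\sum_{\substack{j\geq i\\ c_j=c_i}}
   \epsilon_{b_j,c_j}\prod_{b\neq b_j}(a_{b_j}-a_b)^{n_b}
 \pmod{\mathfrak p_\pi^{c_i+1}}.
\]
This is an invertible triangular transformation, over $\kk(a)$, of the
algebraically independent elements $\epsilon_{b_j,c_j}$. The first
assertion follows. It implies that the valuation of a polynomial in
$\hbar^{\pm1},u_1,\ldots,u_n$ over $\kk[a]$ is the least exponent of $\hbar$
that occurs. This gives the second assertion.
\end{proof}

\begin{lemma}[Normalization]\label{lem:normal}
The ring $\cR$ is the integral closure of $B$ in $L$, and it is finite over
$B$. Its height-one primes containing $\hbar$ correspond to the valuations
$v_\pi$. It is \'etale over $B$ at the prime $\hbar B$.
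\end{lemma}

\begin{proof}
The ring $\cR$ is the intersection of a normal domain with valuation rings,
so it is normal. It is integral over its invariant ring $B$. The extension
$L/\Frac B$ is Galois with group $\fS_n$, which gives finiteness. The
extensions of the $\hbar$-adic valuation form one Galois orbit, so they are
the $v_\pi$. The stabilizer of $v_\pi$ is the stabilizer of $\pi$. It acts
faithfully on the residue field $\kk(a,y_1/\hbar,\ldots,y_n/\hbar)$, so the
inertia group is trivial.
\end{proof}

\subsection{Admissible modules}
An integer matrix $d=(d_{ib})$ of size $n\times l$ is \emph{admissible} if
\begin{equation}\label{eq:admissible}
 d_{1b}\leq d_{2b}\leq\cdots\leq d_{nb}\leq d_{1b}+1\qquad(1\leq b\leq l).
\end{equation}
Deleting rows preserves this condition. Put $d(\pi)=\sum_id_{i,\pi(i)}$, and
define the \emph{admissible module}
\[
 M(\mu,d)=\{g\in R[\hbar^{\pm1}]:
           v_\pi(g)\geq-d(\pi)\text{ for all }\pi\in\Pi_\mu\}.
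\]
In particular, $M(\mu,0)=\cR$. By Lemma~\ref{lem:normal}, $M(\mu,d)$ is a
divisorial fractional ideal of $\cR$, and the minimum of $v_\pi$ on it is
$-d(\pi)$. It is therefore a finite bigraded reflexive $B$-module of rank
$n!$.

We shall prove by induction on $n$ that all admissible modules are free.
They commute with extension of the ground field, and freeness descends. In
the proof we may thus assume that $\kk$ is algebraically closed.

\section{Factorization and local freeness}\label{sec:local}

Throughout this section $n\geq1$, and we assume that all admissible modules
in fewer than $n$ variables $x_i$ are free.

\subsection{The product map}
Let $\mu=\mu'+\mu''$ with $\mu',\mu''\neq0$, and put
\[
 C=B_{\mu'}\otimes_{\kk[a,\hbar]}B_{\mu''}=\kk[a,\hbar,u',u''].
\]
Let $Q',Q''\in C[z]$ be the two polynomials \eqref{eq:newton}. Each subset
$T\subseteq\{1,\ldots,n\}$ of size $|\mu'|$ gives an embedding
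$\iota_T\colon C\to R[\hbar^{\pm1}]$, under which $Q'$ has the roots $x_i$
with $i\in T$ and $Q''$ has the remaining roots. Let $\Pi_T\subseteq\Pi_\mu$
consist of the maps whose restriction to $T$ has fiber sizes $\mu'$.

For $\pi\in\Pi_T$, the initial forms of the $f_i'$ and the $f_j''$ are
jointly algebraically independent, because the two families involve
disjoint sets of variables $y$. Hence $\iota_T(C)$ is the ring of
$\fS_T\times\fS_{T^c}$-invariants $g\in R[\hbar^{\pm1}]$ with
$v_\pi(g)\geq0$, and $v_\pi$ restricts to its $\hbar$-adic valuation. In
particular, this ring contains $B$. The resulting map $B\to C$ is determined
by $Q=Q'Q''$, so it does not depend on $T$.

The Jacobian of multiplication of monic polynomials is their resultant, up
to sign. Also $\sum_ic_i=\sum_b\binom{\mu_b+1}2$. It follows that
\begin{equation}\label{eq:jacobian}
 J:=\det\frac{\partial u}{\partial(u',u'')}
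  =\pm\,\hbar^{-\sum_b\mu'_b\mu''_b}\operatorname{Res}(Q',Q'')\in C,
\end{equation}
and $C_J=C[J^{-1}]$ is \'etale over $B$.

\begin{lemma}[Factorization]\label{lem:factor}
Every admissible module $M=M(\mu,d)$ is free at each point in the image of
$\Spec C_J\to\Spec B$.
\end{lemma}

\begin{proof}
By faithfully flat descent, it suffices to show that $M\otimes_BC_J$ is
free. Let $\cR_T$ be the integral closure of $\iota_T(C)$ in $L$. Its
height-one primes containing $\hbar$ correspond to the $v_\pi$ with
$\pi\in\Pi_T$, as these valuations form one
$\fS_T\times\fS_{T^c}$-orbit. We have
$L\otimes_{\Frac B}\Frac C=\prod_TL$, and normalization commutes with
\'etale base change. Therefore
\[
 \cR\otimes_BC_J=\prod_T\cR_T[J^{-1}],\qquad
 M\otimes_BC_J=\prod_TM\cdot\cR_T[J^{-1}].
\]
Each factor in the second product is reflexive over $C_J$, by flat base
change.

Let $d'$ and $d''$ consist of the rows of $d$ indexed by $T$ and $T^c$. Put
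\[
 M_T=M(\mu',d')\otimes_{\kk[a,\hbar]}M(\mu'',d'')\subseteq R[\hbar^{\pm1}].
\]
This is a free $C$-module by the induction hypothesis. We compare $M_T$ with
$M\cdot\cR_T$ at the height-one primes of $C$. Both become
$R[\hbar^{\pm1}]$ when $\hbar$ is inverted. At the prime $\hbar C$, the ring
$\cR_{\mu'}\otimes_{\kk[a,\hbar]}\cR_{\mu''}$ is \'etale over $C$ by
Lemma~\ref{lem:normal}, so it agrees there with $\cR_T$. Both localized
modules are thus fractional ideals of the same semilocal Dedekind ring. For
$\pi\in\Pi_T$, the minimum of $v_\pi$ on either one is
$-d'(\pi|_T)-d''(\pi|_{T^c})=-d(\pi)$. Hence they agree at $\hbar C$.

Reflexive lattices that agree in codimension one are equal. Thus
$M\cdot\cR_T[J^{-1}]=M_T[J^{-1}]$ is free for every $T$.
\end{proof}

\subsection{The nonfree locus}

\begin{proposition}[Freeness in low codimension]\label{prop:local}
Let $\Sigma\subseteq\Spec B$ be the nonfree locus of an admissible module
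$M=M(\mu,d)$. Then $\Sigma\cap\{u_n=0\}$ has codimension at least three in
the hyperplane $\{u_n=0\}$.
\end{proposition}

\begin{proof}
Since $R$ is free over $R^{\fS_n}$, we have $\Sigma\subseteq\{\hbar=0\}$.
Let $r$ be the number of nonempty rows of $\mu$. If $r=1$ and that row is
$b$, then $\cR$ is the polynomial ring in $a$, $\hbar$, and the
$(x_i-a_b)/\hbar$. The module $M$ is a power of $\hbar$ times $\cR$, so it
is free. Assume from now on that $r\geq2$, and put
\[
 \Lambda=\{\hbar=0,\ a_b=a_{b'}\text{ for all nonempty rows }b,b'\}.
\]
The linear space $\Lambda\cap\{u_n=0\}$ has codimension $r$ in $\{u_n=0\}$.

We claim that $\Sigma\subseteq\Lambda$. Suppose that a closed point
$(a,0,u)$ of $\Sigma$ lies outside $\Lambda$. The set $\Sigma$ is closed and
stable under the torus of the second grading, so it also contains
$(a,0,0)$. Divide the nonempty rows into two nonempty groups having no value
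$a_b$ in common. This gives $\mu=\mu'+\mu''$ with $\sum_b\mu_b'\mu_b''=0$.
On the line with this value of $a$, with $u'=u''=0$, and with $\hbar$
arbitrary, we have
\[
 Q'=\prod_b(z-a_b)^{\mu'_b},\qquad Q''=\prod_b(z-a_b)^{\mu''_b},\qquad
 Q=G_0.
\]
Thus $J$ is a nonzero constant and $u=0$ along the line. At $\hbar=0$ this
contradicts Lemma~\ref{lem:factor}. The claim follows, and it proves the
proposition for $r\geq3$.

Suppose that $r=2$ and $n\geq3$. Let $\mu'$ be the first column of $\mu$,
so that $\sum_b\mu'_b\mu''_b=n-2$. On the line $a=0$, $u'=(0,1)$, $u''=0$,
we have
\[
 Q'=z^2+\hbar,\qquad Q''=z^{n-2},\qquad Q=z^n+\hbar z^{n-2}.
\]
Formula \eqref{eq:jacobian} gives $J=\pm1$ along this line. Since $c_2=1$,
its image has $u=(0,1,0,\ldots,0)$. Taking $\hbar=0$ and applying
Lemma~\ref{lem:factor}, we find a point of $\Lambda\cap\{u_n=0\}$ outside
$\Sigma$. This linear space is irreducible of codimension two in the
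hyperplane, so the required bound follows.

It remains to treat $r=n=2$. Write $\Pi_\mu=\{\pi,\pi'\}$, with
$\pi=(b,b')$ and $\pi'=(b',b)$. By \eqref{eq:admissible},
\[
 d(\pi)-d(\pi')=(d_{2b'}-d_{1b'})-(d_{2b}-d_{1b})\in\{-1,0,1\}.
\]
After multiplying by a power of $\hbar$ and possibly exchanging $b$ and
$b'$, we may assume that $M$ is defined by $v_\pi\geq\varepsilon$ and
$v_{\pi'}\geq0$, with $\varepsilon\in\{0,1\}$. It contains
$\hbar^\varepsilon$ and $x_1-a_b$. Write $g\in M$ as
$g=g_0+g_1(x_1-a_b)$, with $g_0,g_1\in R[\hbar^{\pm1}]$ symmetric. If $\tau$
is the transposition, then $g_1=(g-\tau g)/(x_1-x_2)$. Since
$v_\pi(x_1-x_2)=0$, we get $g_1\in B$. Then $v_\pi(g_0)\geq\varepsilon$, so
$g_0\in\hbar^\varepsilon B$. Hence $\hbar^\varepsilon$ and $x_1-a_b$ form a
basis of $M$.
\end{proof}

\section{Restriction and freeness}\label{sec:free}

\subsection{The restriction criterion}
The next lemma is an affine form of the criterion in \cite{Horrocks,AY}.
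We include a proof because our gradings are weighted.

\begin{lemma}[Restriction criterion]\label{lem:horrocks}
Let $B$ be a positively graded polynomial ring over $\kk$, let $u$ be one of
its variables, and put $\bar B=B/uB$. Let $M$ be a finite graded reflexive
$B$-module. Let $Z\subseteq\Spec\bar B$ be closed of codimension at least
three, with complement $U$. If $(M/uM)|_U$ has a finite filtration whose
quotients are free $\mathcal O_U$-modules, then $M$ is free.
\end{lemma}

\begin{proof}
We have $H^1(U,\mathcal O_U)=H^2_Z(\bar B)=0$. The filtration therefore
splits, so $(M/uM)|_U$ is free and $H^2_Z(M/uM)=H^1(U,M/uM)=0$. It follows
that multiplication by $u$ is surjective on $H^2_Z(M)$.

Since $M$ is reflexive, there is an exact sequence
$0\to M\to F_1\to F_0\to K\to0$ with $F_0,F_1$ finite free. The codimension
of $Z$ in $\Spec B$ is at least four. Hence $H^0_Z(M)=H^1_Z(M)=0$ and
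$H^2_Z(M)\cong H^0_Z(K)$. The last module is finite and supported in
$\{u=0\}$, so a power of $u$ kills it. By surjectivity it is zero.

Consequently $H^0_Z(M/uM)=H^1_Z(M/uM)=0$, and
$M/uM=\Gamma(U,M/uM)$ is free over $\Gamma(U,\mathcal O_U)=\bar B$. As $u$ is
a homogeneous nonzerodivisor on $M$, a homogeneous basis lifts to a basis of
$M$.
\end{proof}

\subsection{The cyclic filtration}
We construct the filtration on invariants of Young subgroups, so that it
will also compute characters. Let
$\gamma=(\gamma_1,\ldots,\gamma_N)\in\mathbb Z_{\geq0}^N$ have sum $n$.
Assign letters $p_1\leq\cdots\leq p_n$ to $x_1,\ldots,x_n$, using the letter
$p$ exactly $\gamma_p$ times. Let $\fS_\gamma$ be the group of permutations
preserving the letters. For $k\in\mathbb Z^l$, the matrix
\[
 d^k_{ib}=\left\lfloor\frac{p_i-1+k_b}{N}\right\rfloor
\]
is admissible, and $M(\mu,d^k)$ is $\fS_\gamma$-stable. Put
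\[
 M(\mu,\gamma,k)=M(\mu,d^k)^{\fS_\gamma}.
\]
For $\gamma=(1^n)$, every admissible module arises in this way.

Assume $n\geq1$, and let $b=b_n$ be the row of the last box. Then
$c_n=\mu_b$, and \eqref{eq:newton} gives $u_n=\hbar^{-\mu_b}Q(a_b)$. Let
$\bar\mu$ be obtained by deleting this box. Setting one variable $x_i$ equal
to $a_b$ in \eqref{eq:newton} and dividing by $z-a_b$ gives the expansion
for $\bar\mu$. This substitution therefore identifies
\[
 \bar B=B_\mu/u_nB_\mu=B_{\bar\mu}.
\]

For $j\in\mathbb Z$, let $p(j)\in\{1,\ldots,N\}$ be congruent to $-j$
modulo $N$. Let $k[j]$ be the vector $k$ with its $b$-th entry replaced by
$j$. Put
\[
 M_j=M(\mu,\gamma,k[j]),\qquad Y_j=\prod_{i:\,p_i=p(j)}(x_i-a_b).
\]
Passing from $k[j]$ to $k[j+1]$ raises by one exactly the entries $d_{ib}$
with $p_i=p(j)$. Before this step, these entries equal $\lfloor j/N\rfloor$.
Thus $d(\pi)$ increases by $v_\pi(Y_j)$, and
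\begin{equation}\label{eq:kernel}
 Y_jM_{j+1}=M_j\cap Y_jR[\hbar^{\pm1}].
\end{equation}
Moreover, $M_{j+N}=\hbar^{-\mu_b}M_j$, and the product of $N$ consecutive
$Y_j$ is $\pm Q(a_b)$. For $M=M(\mu,\gamma,k)$ we obtain the chain
\begin{equation}\label{eq:chain}
 M=M_{k_b}\supseteq Y_{k_b}M_{k_b+1}\supseteq\cdots\supseteq
 Y_{k_b}\cdots Y_{k_b+N-1}M_{k_b+N}=u_nM.
\end{equation}
Up to degree shifts, its quotients are the modules $E_j=M_j/Y_jM_{j+1}$.
If $\gamma_{p(j)}=0$, then $E_j=0$. Otherwise let $\gamma^{(j)}$ be obtained
from $\gamma$ by lowering $\gamma_{p(j)}$ by one, and put
\[
 E_j'=\hbar^{-\lfloor j/N\rfloor}M(\bar\mu,\gamma^{(j)},k[j]).
\]

\begin{lemma}[The successive quotients]\label{lem:quotients}
Suppose that $\gamma_{p(j)}>0$, and choose $i$ with $p_i=p(j)$. The
substitution $x_i=a_b$ induces an injection $E_j\to E'_j$ of bigraded
$\bar B$-modules. It is an isomorphism at every prime of $\bar B$ of height
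at most one.
\end{lemma}

\begin{proof}
Write $\rho$ for the substitution. Extend $\bar\pi\in\Pi_{\bar\mu}$ to
$\pi\in\Pi_\mu$ by setting $\pi(i)=b$. Then
$v_{\bar\pi}(\rho g)\geq v_\pi(g)$, and the entry $(i,b)$ of $d^{k[j]}$ is
$\lfloor j/N\rfloor$. Hence $\rho(M_j)\subseteq E'_j$. An
$\fS_\gamma$-invariant killed by $\rho$ is divisible by $Y_j$, so
\eqref{eq:kernel} gives injectivity.

After inverting $\hbar$, the map is onto. Indeed, it sends the elementary
symmetric polynomials in the $x_{i'}-a_b$ with $p_{i'}=p(j)$ to those in one
variable fewer.

It remains to treat the prime $\hbar\bar B$. Given $g'\in E_j'$, put
\[
 g_0=g'\cdot\hbar^{1-\mu_b}\prod_{i'\neq i}(x_{i'}-a_b)\cdot
       \prod_{b'\neq b}(x_i-a_{b'})^K,\qquad K\gg0.
\]
If $\pi(i)=b$, then $v_\pi(g_0)=v_\pi(g')\geq-d^{k[j]}(\pi)$. If
$\pi(i)\neq b$, the last factor makes $v_\pi(g_0)$ as large as we wish.
Hence $g_0\in M(\mu,d^{k[j]})$. It is fixed by the stabilizer of $i$ in
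$\fS_\gamma$. The sum
\[
 g=\sum_{i':\,p_{i'}=p(j)}(i\ i')\,g_0
\]
therefore lies in $M_j$. Every summand with $i'\neq i$ contains the factor
$x_i-a_b$. Thus $\rho(g)=\theta g'$, where
\[
 \theta=\hbar^{1-\mu_b}\prod_{i'\neq i}(x_{i'}-a_b)
        \prod_{b'\neq b}(a_b-a_{b'})^K.
\]
This element is symmetric in the remaining variables, and
$v_{\bar\pi}(\theta)=0$. By Proposition~\ref{prop:newton} it belongs to
$\bar B\setminus\hbar\bar B$. So $g'$ lies in the localized image.
\end{proof}

\subsection{The freeness theorem}

\begin{theorem}[Admissible modules are free]\label{thm:free}
Over every field, each admissible module $M(\mu,d)$ is a free bigraded
$B_\mu$-module.
\end{theorem}

\begin{proof}
For $n=0$ the module is $\kk[a,\hbar]=B_\mu$. Let $n\geq1$, assume the
result for smaller $n$, and write the module as $M=M(\mu,(1^n),k)$. The
modules $M_j$ in \eqref{eq:chain} are admissible. By
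Proposition~\ref{prop:local}, they are all free at the points of an open set
$U\subseteq\Spec\bar B$ whose complement has codimension at least three.

At each point of $U$, the module $E_j$ has projective dimension at most one
over $B$. It is a $\bar B$-module, so it is free over $\bar B$ at that point
by the Auslander--Buchsbaum formula. The module $E_j'$ is free by induction.
By Lemma~\ref{lem:quotients}, $E_j|_U\to E_j'|_U$ is a map of vector bundles
that is an isomorphism in codimension one. It is therefore an isomorphism.

Thus \eqref{eq:chain} filters $(M/uM)|_U$, for $u=u_n$, by free sheaves.
Twice the first degree minus the second is a positive grading of $B$, since
$c_i\leq i$. Lemma~\ref{lem:horrocks} shows that $M$ is free. Graded
Nakayama provides a bihomogeneous basis.
\end{proof}

Put $\Delta=\prod_{i<j}(x_i-x_j)$ and $\delta=\sum_b\binom{\mu_b}2$. The
element $\widetilde\Delta=\hbar^{-\delta}\Delta$ satisfies
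$v_\pi(\widetilde\Delta)=0$ for every $\pi$.

\begin{corollary}[Cohen--Macaulay and Gorenstein properties]
\label{cor:gorenstein}
The ring $\cR$ is Gorenstein. Each $\mathfrak a^{(m)}/\mathfrak a^{(m+1)}$,
and hence each $R/\mathfrak a^{(m)}$, is finite free over $\kk[a]$.
\end{corollary}

\begin{proof}
Consider the pairing
$(g,h)\mapsto\operatorname{Tr}_{L/\Frac B}(gh/\widetilde\Delta)$ on the free
$B$-module $\cR$. After inverting $\hbar$, it is a unit multiple of the
classical perfect pairing given by the longest divided difference. At the
prime $\hbar B$ it is perfect, because $\cR$ is \'etale there and
$\widetilde\Delta$ is a unit. It is therefore $B$-valued and perfect. Hence
$\Hom_B(\cR,B)\cong\cR$, and $\cR$ is Gorenstein.

The module $\cR/\hbar\cR=\bigoplus_m\mathfrak a^{(m)}/\mathfrak a^{(m+1)}$
is bigraded free over $\kk[a,u]$. Each $u_i$ has positive second degree, so
each summand is finite free over $\kk[a]$.
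\end{proof}

\section{The character formula}\label{sec:character}

\subsection{Solving the recursion}
Write $H(\mu,\gamma,k)$ for the bigraded Hilbert series of
$M(\mu,\gamma,k)$. It belongs to $\mathbb Z((t^{-1}))[[q]]$.

\begin{theorem}[Bigraded character]\label{thm:character}
If $|\fS_\gamma|$ is invertible in $\kk$, then $\cR_\mu^{\fS_\gamma}$ has
Hilbert series
\[
 H(\mu,\gamma,0)=\frac{[X^\gamma]\,F_\mu(X;q,t)}
   {(1-q)^l(1-t^{-1})\prod_{i=1}^n(1-q^it^{c_i})}.
\]
In characteristic zero, $\cR_\mu/(a,\hbar,u)$ has bigraded Frobenius
characteristic $F_\mu$.
\end{theorem}

\begin{proof}
The modules $M_j$ and $E_j'$ are graded direct summands of free modules, so
they are free. Then $E_j$ has projective dimension at most one over $B$, and
is free over $\bar B$. Lemma~\ref{lem:quotients} now gives $E_j\cong E_j'$.
With $b=b_n$, the chain \eqref{eq:chain} yields
\begin{multline}\label{eq:recursion}
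 (1-q^nt^{c_n})H(\mu,\gamma,k)\\
 =\sum_{\substack{k_b\leq j<k_b+N\\ \gamma_{p(j)}>0}}
 q^{\gamma_{p(k_b)}+\cdots+\gamma_{p(j-1)}}\,t^{\lfloor j/N\rfloor}\,
 H(\bar\mu,\gamma^{(j)},k[j]).
\end{multline}
For the empty diagram the series is $(1-q)^{-l}(1-t^{-1})^{-1}$.

Start with $k=0$, and apply \eqref{eq:recursion} to the boxes
$n,n-1,\ldots,1$ in turn. Record in each box the letter removed at that
step. The terms of the expansion correspond bijectively to the words
$\sigma$ of content $\gamma$. We compute the weight of one word.

Now let $j$ denote a box, and let $j^+$ be its right neighbor. Put
$\sigma_{j^+}=N$ if there is none. When box $j$ is removed, the entry
$\kappa$ of $k$ for its row satisfies $p(\kappa)=\sigma_{j^+}$. This entry
increases until its letter is $\sigma_j$, and the letters run downward
cyclically. The passage from $1$ to $N$ occurs exactly when
$\sigma_j>\sigma_{j^+}$, that is, when $j\in\Des_\mu(\sigma)$. That passage
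raises $\lfloor\kappa/N\rfloor$ by one. The exponent of $t$ at box $j$ is
therefore the number of descents weakly to the right of $j$ in its row. A
descent $i$ is counted $c_i$ times, so the total exponent is
$\col_\mu(\sigma)$.

The exponent of $q$ at box $j$ counts the indices $i<j$ for which $\sigma_i$
lies in the cyclic interval $(\sigma_j,\sigma_{j^+}]$. It equals
\[
 \#\{i<j:\sigma_i>\sigma_j\}-\#\{i<j:\sigma_i>\sigma_{j^+}\}
 +(j-1)\,\mathbf 1_{j\in\Des_\mu(\sigma)}.
\]
Sum over $j$, and reindex the second term by $j^+$. The result is
\[
 \#\{(i,j):i\geq1,\ j^-\leq i<j,\ \sigma_i>\sigma_j\}
 +\sum_{j\in\Des_\mu(\sigma)}(j-1).
\]
The pairs with $i=j^-$ contribute one for each descent. The total is thus
$\maj_\mu(\sigma)$, which proves the formula.

The reciprocal of the denominator is the Hilbert series of $B_\mu$. So the
numerator is the Hilbert series of the $\fS_\gamma$-invariants in the fiber.
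In characteristic zero this is the coefficient of $X^\gamma$ in the
Frobenius characteristic of the fiber.
\end{proof}

\subsection{Specialization to one orbit}
We return to $\lambda$, $\alpha$, and the partition $\mu$ of the
introduction.

\begin{theorem}[Specialization]\label{thm:specialization}
The ideal $\gr(\mathfrak m_\lambda^m)$ is the image of $\mathfrak a^{(m)}$
under $a=0$. Statements \textup{(i)--(iii)} of Theorem~\ref{intro:fat} hold.
\end{theorem}

\begin{proof}
After the differences $a_b-a_{b'}$ are inverted, the ideals
$\mathfrak p_\pi$ are pairwise comaximal, and
$\mathfrak a^{(m)}=\prod_\pi\mathfrak p_\pi^m$. The image of
$\mathfrak a^{(m)}$ under $a=\alpha$ is therefore $\mathfrak m_\lambda^m$.
Let $\mathfrak a_0$ be its image under $a=0$.

If $g\in\mathfrak a^{(m)}$ is homogeneous, then $g(0,x)$ is either zero or
the top-degree form of $g(\alpha,x)$. Hence
$\mathfrak a_0\subseteq\gr(\mathfrak m_\lambda^m)$. By
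Corollary~\ref{cor:gorenstein}, the fibers of $R/\mathfrak a^{(m)}$ at $0$
and at $\alpha$ have the same dimension. The inclusion is thus an equality,
and (i) follows.

By the same corollary, $R_{\lambda,m+1}$ is filtered by the fibers at $a=0$
of the modules $\mathfrak a^{(j)}/\mathfrak a^{(j+1)}$ with $0\leq j\leq m$.
These are the pieces of $\cR/(a,\hbar)$ of second degree at most $m$. The
latter ring is free over $\kk[u]$. Theorem~\ref{thm:character} gives (ii) on
taking $\gamma=(1^n)$, and gives (iii) on letting $\gamma$ vary.
\end{proof}

\begin{corollary}[Interpolation degree]\label{cor:interpolation}
For $m\geq1$, the top degree of $R_{\lambda,m}$ is
$\sum_b(b-1)\mu_b+l(m-1)$.
\end{corollary}

\begin{proof}
For $m=1$ in characteristic zero, this is the top degree of the
Garsia--Procesi module \cite{GP}. By Theorem~\ref{intro:fat}(ii), it is the
same over every field. Since $c_l=1$, the factor $(1-q^lt)^{-1}$ in that
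formula gives the lower bound for all $m$. For the upper bound, the
polynomials $\prod_b(x_i-\alpha_b)$ have degree $l$ and are local coordinates
at every point of the orbit. Their monomials of degree $j$ therefore generate
$\mathfrak m_\lambda^j/\mathfrak m_\lambda^{j+1}$ over
$P/\mathfrak m_\lambda$.
\end{proof}

\begin{example}[Macdonald polynomials]\label{ex:macdonald}
Let $\mu=(c^l)$. Identify box $i$ with the $i$-th cell, in the reading order
of \cite{HHL}, of the diagram with $c$ rows of length $l$. Our descents are
then the descents of that paper. The pairs $j^-<i<j$ are its attacking
pairs. Also $c_i=\operatorname{leg}(i)+1$ and $i=lc_i-\operatorname{arm}(i)$.
In terms of its two statistics, $\col_\mu=\maj$ and
$\maj_\mu=\operatorname{inv}+l\maj$. The formula of \cite{HHL} gives
\[
 F_{(c^l)}(X;q,t)=\widetilde H_{(l^c)}(X;q,q^lt).
\]
\end{example}

\begin{example}[A Boolean slice]
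For $\lambda=(1,1,0,0)$, the columns are $(c_1,\ldots,c_4)=(1,1,2,2)$. The
numerator in Theorem~\ref{intro:fat}(ii) is
\[
 (1+3q+2q^2)+t(3q^2+6q^3+3q^4)+t^2(2q^4+3q^5+q^6).
\]
The Hilbert functions of $R_{\lambda,m}$ for $m=1,2,3$ are
\[
 (1,3,2),\qquad(1,4,9,11,5),\qquad(1,4,10,19,26,22,8).
\]
Their sums are $6$, $30$, and $90$, the lengths of six points of these
multiplicities in four-space.
\end{example}

\section{Orbit power ideals and nil-Hecke quotients}\label{sec:power}

In this section $\kk=\mathbb C$, and $\lambda$ is in setting (a) or (b).
The standard bilinear form identifies $P_\lambda$ with the ring of
polynomial functions on $\mathbb C^n$ or on the hyperplane of coordinate sum
zero, respectively. Let $\mathfrak b^{(j)}\subseteq P_\lambda$ be the ideal of
functions vanishing to order at least $j$ along all the lines
$\mathbb Cw\lambda$. It is the unit ideal for $j\leq0$.

\begin{proposition}[Projective orbits]\label{prop:projective}
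In settings \textup{(a)} and \textup{(b)}, respectively, the series
$\sum_{j\in\mathbb Z}\Frob_q(\mathfrak b^{(j)})t^j$ equals
\[
 \frac{F_\mu(X;q,t)}{(1-t^{-1})(1-q)\prod_{i\geq2}(1-q^it^{c_i})},
 \qquad
 \frac{F_\mu(X;q,t)}{(1-t^{-1})(1-q^2)\prod_{i\geq3}(1-q^it^{c_i})}.
\]
\end{proposition}

\begin{proof}
Restrict the parameters to the line $a=x_0\alpha$. Put $r=1$ in setting (a)
and $r=2$ in setting (b), and impose $u_1=\cdots=u_r=0$. By
Theorem~\ref{thm:free}, the resulting quotient of $\cR$ is free over
$\mathbb C[x_0,\hbar,u_{r+1},\ldots,u_n]$. Its fiber has character $F_\mu$.

Since $\hbar$ is a nonzerodivisor, this quotient is
$\bigoplus_j\mathfrak c_j\hbar^{-j}$, where $\mathfrak c_j$ is the image of
$\mathfrak a^{(j)}$ in
\[
 A=\mathbb C[x_0,x]/(f_1,\ldots,f_r).
\]
Freeness also shows that $x_0$ is a nonzerodivisor on each
$\mathfrak c_j/\mathfrak c_{j+1}$, hence on each $A/\mathfrak c_j$. Where
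$x_0\neq0$, the $a_b$ are distinct, and $\mathfrak c_j$ is the $j$-th power
of the ideal of the disjoint lines $x=x_0w\lambda$. Thus $\mathfrak c_j$
consists of all elements of $A$ that vanish to order at least $j$ along
these lines on $\{x_0\neq0\}$.

Formula \eqref{eq:newton} gives $f_1=e_1(\lambda)x_0-e_1(x)$. In setting
(a) we therefore have $A=P$ and $\mathfrak c_j=\mathfrak b^{(j)}$. This
proves the first formula.

In setting (b) we have $e_1(\lambda)=0$ and $e_2(\lambda)\neq0$. Modulo
$f_1$, the element $f_2$ equals $e_2(x)-e_2(\lambda)x_0^2$. Hence
$A=P_\lambda\oplus x_0P_\lambda$, and this double cover is \'etale where
$x_0\neq0$. Its involution $x_0\mapsto-x_0$ permutes the lines, because
$-\lambda\in\fS_n\lambda$. It follows that
$\mathfrak c_j=\mathfrak b^{(j)}\oplus x_0\mathfrak b^{(j)}$. Dividing the
series by $1+q$ gives the second formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:power}]
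We use apolarity \cite{EI}. The dual of $(P_\lambda/I_{\lambda,k+1})_e$
consists of the forms of degree $e$ killed by the $(k+1)$-st derivative in
each direction $w\lambda$. Choose coordinates in which such a direction is
the first basis vector. The condition says that the first coordinate occurs
to degree at most $k$. Equivalently, the form vanishes to order at least
$e-k$ along that line. Representations of $\fS_n$ are self-dual, so
\[
 (P_\lambda/I_{\lambda,k+1})_e\cong(\mathfrak b^{(e-k)})_e.
\]
Substituting $(qs,s^{-1})$ for $(q,t)$ in Proposition~\ref{prop:projective}
proves \eqref{eq:power}.

The passage to the center is the content argument of
\cite[Theorems 2.3 and 4.1]{Li}, which applies to any linear form. We have
$NH\cong\Mat_{n!}(S)$. The two-sided ideal generated by $x_\lambda^m$ is
$\Mat_{n!}(\mathfrak j)$, where $\mathfrak j$ is generated by the values of
all $S$-linear functionals on $x_\lambda^mP_\lambda$. Each such functional
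has the form $g\mapsto\Delta^{-1}\sum_w\det(w)\,w(hg)$ for some
$h\in P_\lambda$. Hence $\Delta\mathfrak j=I_{\lambda,m}^{\det}$.
Multiplication by $\Delta$ therefore identifies $Z(\lambda,m)=S/\mathfrak j$
with $(P_\lambda/I_{\lambda,m})^{\det}$, raising degrees by $\binom n2$.

Finally, $\cR^{\det}=\widetilde\Delta B$. So the multiplicity of the sign
representation in $F_\mu$ is $q^{\binom n2}t^\delta$. Since
$\binom n2-\delta=\nu_\lambda-1$, the sign component of \eqref{eq:power} is
\[
 \frac{q^{\binom n2}s^{\nu_\lambda-1}}{D(q,s)}.
\]
This gives the nonvanishing threshold and \eqref{eq:center}.
\end{proof}

\end{document}
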